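\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hmargin=3.5cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\Ham{\operatorname{Ham}}
\def\Homeo{\operatorname{Homeo}}

\begin{document}

\title{The entropy forced by a pair of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khanevsky showed that an essential closed curve $L$ on a symplectic surface has Hamiltonian images $L'$ which can be reached from $L$ only by Hamiltonian diffeomorphisms of large topological entropy. We prove this for every curve on every compact surface, including the sphere, the disk and the annulus, and for all area-preserving homeomorphisms. Such curves $L'$ are dense in the Hofer metric, and some of them lie at autonomous distance two from $L$. We also find the optimal rate: the largest entropy that a pair of curves with $n$ intersections can force on area-preserving homeomorphisms is $\log n+O(1)$.
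\end{abstract}

\maketitle

\section{Introduction and results}

A pair of curves $L$ and $L'=g(L)$ on a symplectic surface $\Sigma$ retains very little of the map $g$. It records a single step of the dynamics, and it does not notice changes of $g$ away from $L$. Nevertheless, the pair can force $g$ to be chaotic. This was discovered by Khanevsky \cite{Kha}, who introduced the invariant
\[
 h(L',L)=\inf\{h(g)\mid g\in\Ham(\Sigma),\ g(L)=L'\},
\]
where $h(g)$ is the topological entropy. Using the quasimorphisms of Brandenbursky and Marcinkowski \cite{BM}, he proved that $h(\cdot,L)$ is unbounded on the Hamiltonian orbit $O_L$ of every \emph{essential} simple closed curve. He asked what happens on the sphere, the disk and the annulus, which have no such curves. For two chords of the annulus he found an image that no autonomous map can reach, but that image is reached by a map of zero entropy.

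Inessential curves have since become accessible in other problems. Brandenbursky and Shelukhin \cite{BS} proved that orbits of separating curves have infinite $L^p$-diameter. The space of equators of the sphere has infinite diameter in quantitative fragmentation metrics, by Jia and Webb \cite{JW}, and in the Hofer metric, by Polterovich and Shelukhin \cite{PS2}. The main theorems of these papers concern metrics rather than entropy. Brandenbursky \cite{Bra} has obtained entropy bounds that go beyond quasimorphisms, for individual maps.

We show that no assumption on the curve or the surface is needed, and we determine how much entropy a pair can force. Our curves may be closed or have ends on the boundary, and may be disconnected. Let $\Homeo(\Sigma,\omega)$ be the group of all area-preserving homeomorphisms, with no condition on the isotopy class or on the boundary values, and put
\[
 h_{C^0}(L',L)=\inf\{h(g)\mid g\in\Homeo(\Sigma,\omega),\ g(L)=L'\}.
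\]
Denote by $n(L',L)$ the number of connected components of $L\cap L'$.

\begin{thm}\label{t:lower}
Let $L$ be any curve in a compact connected symplectic surface $\Sigma$; boundary and punctures are allowed. Let $K\in O_L$ be different from $L$ and let $\eps>0$. There are an autonomous $f\in\Ham(\Sigma)$ of Hofer norm less than $\eps$ and constants $C,\delta>0$ such that the curves $L_N=f^N(K)$, $N\ge1$, have the following properties.
\begin{enumerate}[(a)]
\item If $g\in\Homeo(\Sigma,\omega)$ and $g(L)=L_N$, then $h(g)\ge\log N$, and $g^p$ has at least $N^p$ fixed points for every $p\geq 1$. The same holds if $g(L)=\eta(L_N)$ for some $\eta\in\Homeo(\Sigma,\omega)$ at $C^0$-distance less than $\delta$ from the identity.
\item $\log N\le h_{C^0}(L_N,L)\le h(L_N,L)\le\log N+C$.
\item If $n(K,L)$ is finite, then $n(L_N,L)\le CN$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:dense}
For every curve $L$ and every $h_0>0$, the set of $L'\in O_L$ with $h_{C^0}(L',L)>h_0$ is Hofer-dense in $O_L$. It contains curves at autonomous distance two from $L$.
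\end{cor}

This contains the main theorem of \cite{Kha} and answers the question above. The distance two is optimal, because autonomous maps have zero entropy. It also puts the result out of reach of the method of \cite{Kha}, even for essential curves: a homogeneous quasimorphism that is bounded by a multiple of the entropy vanishes on autonomous maps, so on products of two of them it does not exceed its defect. The techniques of \cite{JW,PS2} may well show that $h(\cdot,L)$ is unbounded for an equator, but any argument through such a quasimorphism has this limitation.

Our proof is elementary. The map $f$ is a twist in a thin annulus, and any $g$ with $g(L)=L_N$ has the form $f^N\phi$ for an unknown $\phi$ with $\phi(L)=K$. We place the annulus so that, for reasons of area, every such $\phi$ must lay one part of the annulus across another. The twist then produces a horseshoe.

The second theorem shows that no pair of curves does better than those above, up to an additive constant.

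\begin{thm}\label{t:upper}
There is a constant $C$, depending only on the topological type of $(\Sigma,L)$, with the following property. If $L'\in O_L$ and $n=n(L',L)$ is finite, then there is an orientation-preserving $g\in\Homeo(\Sigma,\omega)$ with $g(L)=L'$ and
\[
 h(g)\le\log(n+1)+C .
\]
\end{thm}

Note that the areas of the regions cut out by $L\cup L'$ do not enter the bound.

\begin{cor}\label{c:sharp}
For every curve $L$ in every surface as above,
\[
 \sup\{h_{C^0}(L',L)\mid L'\in O_L,\ n(L',L)\le n\}=\log n+O(1)\qquad\text{as }n\to\infty .
\]
\end{cor}

The map in Theorem~\ref{t:upper} is conjugate to a piecewise linear one. We do not claim that it is smooth or isotopic to the identity. Thus for the smooth invariant $h(L',L)$ we have the lower bound of Corollary~\ref{c:sharp} and the two-sided estimate of Theorem~\ref{t:lower}(b). Whether $h(L',L)\le\log(n+1)+C$ for all pairs is left open.

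\section{Definitions}

Throughout, $\Sigma$ is a compact connected surface with an area form $\omega$, and $|X|$ is the area of $X\subset\Sigma$. The punctures form a finite, possibly empty, set $Z$ of interior points. Elements of $\Homeo(\Sigma,\omega)$ are required to preserve $Z$, and $\Ham(\Sigma)$ is generated by Hamiltonians supported away from $\partial\Sigma\cup Z$. Entropy is computed on the compact surface.

A \emph{curve} is a nonempty compact smooth one-dimensional submanifold $L\subset\Sigma\setminus Z$ which is transverse to $\partial\Sigma$ and satisfies $L\cap\partial\Sigma=\partial L$. Its orbit is $O_L=\{g(L)\mid g\in\Ham(\Sigma)\}$.

\medskip

The time-one map of a time-independent Hamiltonian $F$ is called \emph{autonomous}. It has zero entropy \cite{You}, and its Hofer norm is at most $\max F-\min F$. The \emph{Hofer distance} between two curves of $O_L$ is the infimum of the Hofer norms of the maps taking one to the other. Their \emph{autonomous distance} is the least number of autonomous maps whose product does so.

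\medskip

A \emph{half-disk} on a curve $K$ is a closed topological disk $E$ in the interior of $\Sigma$ such that $E\cap K$ is an arc of $\partial E$. This arc is the \emph{base} of $E$, and the complementary closed arc of $\partial E$ is the \emph{chord} of $E$. The set $E\setminus K$ is connected, so it lies in one component $Y$ of $\Sigma\setminus K$. We say that $E$ \emph{belongs} to $Y$. The half-disks that we construct will have smooth chords, transverse to $K$ at the ends. Removing such a half-disk does not disconnect $Y$.

\section{Forced entropy}

This section contains the proofs of Theorem~\ref{t:lower} and Corollary~\ref{c:dense}.

\subsection{Tools}

Let $Q=I\times J\subset\Sigma$ be an embedded closed rectangle with coordinates $(\theta,r)$. A \emph{traverse} of $Q$ is an arc in $Q$ that joins the two components of $\partial I\times J$ and meets them only at its ends. The following criterion is a form of the topological horseshoes of Kennedy and Yorke \cite{KY} and of Papini and Zanolin \cite{PapZ}. We recall the argument.

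\begin{lem}\label{l:horseshoe}
Let $g$ be a homeomorphism of $\Sigma$ and let $X_1,\dots,X_N\subset Q\cap g^{-1}(Q)$ be disjoint compact sets. Suppose that for each $k$, every traverse of $Q$ has a subarc in $X_k$ which $g$ maps onto a traverse. Then $h(g)\ge\log N$, and $g^p$ has at least $N^p$ fixed points for every $p\ge1$.
\end{lem}

\begin{proof}
For a word $\mathbf k=(k_0,\dots,k_{p-1})$ put $X_{\mathbf k}=\bigcap_{i<p}g^{-i}(X_{k_i})$. By induction, every traverse has a subarc in $X_{\mathbf k}$ which $g^p$ maps onto a traverse. In particular the $N^p$ sets $X_{\mathbf k}$ are nonempty. Points of different sets are separated within $p$ steps by at least the minimal distance between the $X_k$. Hence $h(g)\ge\log N$.

By the intermediate value theorem, the compact set $\{x\in X_{\mathbf k}\mid\theta(g^px)=\theta(x)\}$ meets every traverse. A compact subset of a rectangle that meets every path between two opposite sides contains a continuum joining the other two sides (see \cite{PasZ}). On this continuum $r(g^px)-r(x)$ takes a nonnegative and a nonpositive value, so it vanishes somewhere. This gives a fixed point of $g^p$ in each $X_{\mathbf k}$.
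\end{proof}

For part (b) we use the estimate
\begin{equation}\label{e:ruelle}
 h(g)\le\log\max_\Sigma\|Dg\|,\qquad g\in\Ham(\Sigma),
\end{equation}
valid in any Riemannian metric. It follows from the variational principle and Ruelle's inequality \cite{Rue}, since an area-preserving surface diffeomorphism has at most one positive Lyapunov exponent.

\subsection{Construction}

\emph{The half-disks.} The curves $L$ and $K$ are distinct and have the same number of components, so $L$ is not contained in $K$. Near an interior point of $L\setminus K$ choose a half-disk $V$ on $L$, disjoint from $K\cup Z$. Let $\beta$ be its chord and $a$ its area. We take $V$ so small that $|Y|>3a$ for every component $Y$ of $\Sigma\setminus K$.

For each $Y$ there is an integer $m$ with $0.6a<|Y|/m<0.8a$. The open surface $Y\setminus(\beta\cup Z\cup\partial\Sigma)$ is connected and has area $|Y|$. Choose in it $m$ disjoint smooth closed disks, each of area slightly less than $|Y|/m$, and attach them to $K$ by disjoint thin strips. Doing this for all $Y$, we obtain pairwise disjoint half-disks $E_1,\dots,E_l$ on $K$, disjoint from $\beta\cup Z$, such that
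\[
 0.6a<|E_j|<0.8a\ \text{ for all }j,\qquad \Big|Y\setminus\bigcup_jE_j\Big|<0.1a\ \text{ for all }Y.
\]
Denote the chord of $E_j$ by $\alpha_j$.

\medskip

\emph{The annulus.} The arcs $\beta,\alpha_1,\dots,\alpha_l$ are disjoint. Finitely many disjoint arcs do not separate $\Sigma\setminus(\partial\Sigma\cup Z)$, so we can join them one after another into a smooth simple closed curve $b$ in this surface. Away from the given arcs, $b$ is allowed to cross the curves and the half-disks.

Choose tubular coordinates $(\theta,\rho)$ around $b$, with $\theta\in\RR/\ZZ$, in which $L$ is \emph{radial} (given by $\theta=\mathrm{const}$) near the ends of $\beta$ and $K$ is radial near the ends of each $\alpha_j$. If $\omega=\lambda\,\dd\theta\wedge\dd\rho$, replace $\rho$ by $r=\int_0^\rho\lambda\,\dd\rho$. For small $w>0$ we get an annulus
\[
 A=\RR/\ZZ\times[-w,w]\subset\Sigma\setminus(\partial\Sigma\cup Z),\qquad\omega=\dd\theta\wedge\dd r,\qquad b=\{r=0\}.
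\]

If $n(K,L)$ is finite we arrange slightly more. In that case $L\cup K$ is locally a smooth arc outside a finite set. Perturb $b$, together with the half-disks, so that it misses this set and is transverse to $L\cup K$. Then the coordinates can be chosen so that $(L\cup K)\cap A$ is a finite union of radial segments.

Write $\beta=I_0\times\{0\}$ and $\alpha_j=I_j\times\{0\}$, and put
\[
 Q=I_0\times[-w,w],\qquad R_j=I_j\times[-w,w].
\]
The sides of these rectangles on which $r=\pm w$ will be called \emph{long}. For small $w$, the rectangle $Q$ meets $L$ exactly in its two radial sides, and $R_j$ meets $K$ exactly in its two radial sides. The long sides of $Q$ are the chords of two half-disks $V^-\subset V\subset V^+$ on $L$, with $V^+=V^-\cup Q$. In the same way, the long sides of $R_j$ are the chords of half-disks $E_j^-\subset E_j\subset E_j^+$ on $K$, with $E_j^+=E_j^-\cup R_j$. For all sufficiently small $w$,
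\begin{equation}\label{e:areas}
 0.9a<|V^\pm|<1.1a,\qquad 0.6a<|E_j^\pm|<0.8a,\qquad \Big|Y\setminus\bigcup_jE_j^-\Big|<0.1a .
\end{equation}

The next lemma is the only place in the proof of part (a) where preservation of area is used.

\begin{lem}\label{l:cross}
Let $\phi\in\Homeo(\Sigma,\omega)$ satisfy $\phi(L)=K$ and let $\gamma$ be a traverse of $Q$. Then $\phi(\gamma)$ has a subarc which lies in some $R_j$ and joins its two long sides.
\end{lem}

\begin{proof}
Together with the arc of the base of $V^+$ between its ends, $\gamma$ bounds a half-disk $V_\gamma$ on $L$, and $V^-\subset V_\gamma\subset V^+$. So $\phi(V_\gamma)$ is a half-disk on $K$. Let $Y$ be the component to which it belongs and let $U$ be its interior. By \eqref{e:areas},
\begin{equation}\label{e:U}
 0.9a<|U|<1.1a .
\end{equation}
Let $\xi\subset Y$ be the arc $\phi(\gamma)$ without its ends. It is the frontier of $U$ in $Y$. Hence every connected subset of $Y\setminus\xi$ either lies in $U$ or is disjoint from $U$. Assume that the required subarc does not exist.

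Suppose first that $\xi$ meets some $E_j^-$. Then $E_j$ belongs to $Y$. The arc $\xi$ avoids $K$, so it can get from $E_j^-$ to the complement of $E_j^+$ only by passing through $R_j$ from one long side to the other. Therefore $\xi\subset E_j^+$. The set $Y\setminus E_j^+$ is connected. If it is disjoint from $U$, then $|U|<0.8a$. If it lies in $U$, then $|U|>3a-0.8a$. Both contradict \eqref{e:U}.

Suppose now that $\xi$ misses all the $E_j^-$. Then each of the connected sets $E_j^-\setminus K$ lies in $U$ or is disjoint from $U$. If at most one of them lies in $U$, then $|U|<0.8a+0.1a$. If at least two do, then $|U|>1.2a$. Again both contradict \eqref{e:U}.
\end{proof}

\emph{The twist.} Fix a smooth function $u$ with compact support in $(-1,1)$ such that $u'(s)=5s$ for $|s|\le\frac12$ and $u'$ has finitely many intervals of monotonicity. Let $F=w\,u(r/w)$ on $A$, extended by zero, and let $f$ be its time-one map. With a suitable sign convention,
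\[
 f^N(\theta,r)=(\theta+Nu'(r/w),\,r)\quad\text{on }A .
\]
The Hofer norm of $f$ is at most $w(\max u-\min u)$. We fix $w$ so small that this is less than $\eps$.

Let $A'=\{|r|\le w/2\}$. Choose $\delta$ so that any map within $\delta$ of the identity sends $A'$ into $A$ and changes the coordinate $\theta$ of every point of $A'$ by less than $\frac14$.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
(a) Let $g(L)=\eta(L_N)$ with $\eta$ as in the statement, possibly the identity. Then
\[
 g=\eta f^N\phi,\qquad\text{where }\phi\in\Homeo(\Sigma,\omega)\text{ and }\phi(L)=K .
\]
Choose disjoint closed intervals $J_1,\dots,J_N\subset[-w/2,w/2]$ of length $4w/(5N)$ each, and put
\[
 A_k=\RR/\ZZ\times J_k,\qquad X_k=Q\cap g^{-1}(Q)\cap\phi^{-1}(A_k).
\]
The sets $X_k$ are compact and disjoint.

Fix $k$ and a traverse $\gamma$ of $Q$. By Lemma~\ref{l:cross}, $\phi(\gamma)$ has a subarc $\zeta\subset R_j\cap A_k$, for some $j$, that joins the two boundary circles of $A_k$. Lift $\theta$ to a real function along $\zeta$. Its values at the two ends differ by less than $1$, because $\zeta\subset R_j$. The shifts that $f^N$ applies to the two boundary circles of $A_k$ differ by $4$. So the lifted coordinate differs by more than $3$ at the ends of $f^N(\zeta)\subset A'$, and by more than $2$ at the ends of $\eta f^N(\zeta)\subset A$.

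An interval of length $2$ contains a lift of $I_0$. Hence $\eta f^N(\zeta)$ contains a traverse of $Q$. The preimage of this traverse under $g$ is a subarc of $\gamma$ lying in $X_k$. Now Lemma~\ref{l:horseshoe} gives (a).

(b) The first inequality follows from (a), and the second from $\Ham(\Sigma)\subset\Homeo(\Sigma,\omega)$. For the third, fix $\chi\in\Ham(\Sigma)$ with $\chi(L)=K$. Then $f^N\chi$ takes $L$ to $L_N$. By the formula for $f^N$, the norm of $D(f^N\chi)$ is at most a constant times $N$. It remains to apply \eqref{e:ruelle}.

(c) Outside $A$ the curve $L_N$ coincides with $K$, so this part of $L\cap L_N$ has a finite number of components, independent of $N$. Inside $A$, the curve $L_N$ is the union of a fixed number of graphs $\theta=\theta_i+Nu'(r/w)$, and $L$ is the union of a fixed number of radial segments. As $u'$ is bounded and piecewise monotone, the intersection of each graph with each segment has $O(N)$ components.
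\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dense}]
Fix $N$ with $\log N>h_0$. For $K\ne L$, Theorem~\ref{t:lower} gives a curve $L_N$ with $h_{C^0}(L_N,L)>h_0$ within Hofer distance $N\eps$ of $K$, and $\eps$ is arbitrary.

Next take a Darboux chart in which $L=\{y=0\}$, and a Hamiltonian supported in the chart which equals $v(x)$ near the segment of $L$ over the support of $v$. Here $v\neq0$ is a bump function such that $\{v'=0\}$ has finitely many components. For small $s>0$, the time-$s$ map $\chi$ replaces a piece of $L$ by the graph of $\pm sv'$. The curve
\begin{equation}\label{e:K}
 K=\chi(L)\quad\text{satisfies}\quad K\ne L,\quad n(K,L)<\infty,
\end{equation}
and it is as Hofer-close to $L$ as we wish. This completes the proof of density. For this $K$ we have $L_N=f^N\chi(L)$, where both $f^N$ and $\chi$ are autonomous. A single autonomous map cannot take $L$ to $L_N$, since $h_{C^0}(L_N,L)>0$.
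\end{proof}

\begin{rem}
Horseshoes created by strong twists in crossing annuli are classical in the theory of linked twist maps \cite{Dev}. They also appear in the egg-beater maps of Polterovich and Shelukhin \cite{PS1}, whose entropy was studied by Chor and Meiwes \cite{CM}. In those settings the whole map is given and the crossing is built into it. Here the factor $\phi$ is known only through the condition $\phi(L)=K$, and the crossing has to be deduced. This is the role of Lemma~\ref{l:cross}.
\end{rem}

\section{The upper bound}

We turn to Theorem~\ref{t:upper}. The plan is to straighten each of the two curves by an area-preserving piecewise linear map, and to count the linear pieces of the composition. In this section the constants in $O(\cdot)$ depend only on the topological type of $(\Sigma,Z,L)$.

\subsection{Tools}

By a \emph{polyhedron} we mean a compact surface with a finite simplicial triangulation, each triangle carrying its affine structure. We write $\#P$ for the number of triangles of $P$. A measure on $P$ is \emph{simplicial} if it is a positive multiple of the Lebesgue measure on each triangle.

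Let $\Phi:P\to P'$ be a piecewise linear homeomorphism. Its \emph{complexity} $c(\Phi)$ is the least $k$ such that every triangle of $P$ can be cut into at most $k$ convex polygons, each mapped affinely into a triangle of $P'$. Intersecting convex pieces gives
\[
 c(\Phi'\Phi)\le c(\Phi')\,c(\Phi).
\]
Each of the $k$ pieces has at most $k+2$ sides. So if $c(\Phi)=O(1)$, then $P$ has a subdivision, with $O(1)$ triangles in each triangle of $P$, whose triangles are mapped affinely into triangles of $P'$. Note that $c(\Phi^{-1})$ can be much larger than $c(\Phi)$.

The first lemma is a standard bound for piecewise affine surface homeomorphisms; compare \cite{Buz}.

\begin{lem}\label{l:entropy}
A piecewise linear homeomorphism $G:P\to P$ satisfies $h(G)\le\log c(G)$.
\end{lem}

\begin{proof}
Given $\eps>0$, cut the triangles of $P$ along finitely many straight lines, $\ell$ in total, into closed cells of diameter less than $\eps$. For any $p$, the surface can be cut into at most $\#P\cdot c(G)^p$ convex polygons, each of which is mapped affinely into a triangle by each of $G^0,\dots,G^{p-1}$. In one such polygon, the preimages of the $\ell$ lines under these maps lie on at most $p\ell$ lines. They cut the polygon into at most $(p\ell+1)^2$ convex parts, and every $G^i$ with $0\le i<p$ maps each closed part into a single cell. Hence a $(p,\eps)$-separated set has at most $\#P\,(p\ell+1)^2c(G)^p$ points.
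\end{proof}

The second lemma is Kuperberg's piecewise linear Moser theorem \cite{Kup}, with a count of pieces added.

\begin{lem}\label{l:moser}
Let $\Gamma$ be a subcomplex of the $1$-skeleton of $P$ such that every component of $P\setminus\Gamma$ contains at most $k$ open triangles. Let $\mu,\mu'$ be simplicial measures that give the same mass to each component. Then there is a homeomorphism $\Theta$ of $P$, isotopic to the identity and fixing $\Gamma$ and all vertices, with $\Theta_*\mu=\mu'$ and $c(\Theta)\le4^k$.
\end{lem}

\begin{proof}
First suppose that the measures differ only on two adjacent triangles $xyz$ and $xyz'$, whose masses are $m,m'$ for $\mu$ and $m-s,\,m'+s$ for $\mu'$, with $0<s<m$. Let $o$ be the midpoint of $xy$. Choose $e$ on the segment $oz$ and $e'$ on the segment $oz'$ so that $\mu(xye)=\mu'(xye')=s$. Consider the map that fixes $x,y,z,z'$, sends $e$ to $o$ and $o$ to $e'$, and is affine on $xze$, $xeo$, $xoz'$ and on the three analogous triangles with vertex $y$. The three listed triangles have $\mu$-masses $(m-s)/2$, $s/2$, $m'/2$, and these are also the $\mu'$-masses of their images. The map is the identity on the four outer edges. Extended by the identity, it takes $\mu$ to $\mu'$ and has complexity at most $4$.

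In general, choose a spanning tree in the dual graph of each component of $P\setminus\Gamma$. There is a flow along this tree that turns the masses of $\mu$ into those of $\mu'$. Carry it out one edge at a time, in an order in which every triangle receives all its inflow before it sends anything. Such an order exists because a tree has no cycles, and it keeps all masses positive. Each component needs fewer than $k$ of the moves above, and different components are treated simultaneously.
\end{proof}

We also use two known theorems.

\emph{Tutte and Floater} \cite{Tut,Flo}. Let $D$ be a simplicially triangulated closed disk in which no interior edge has both ends on $\partial D$. Then any homeomorphism from $\partial D$ onto the boundary of a convex polygon that is affine on each edge extends to a homeomorphism onto the polygon that is affine on each triangle. The hypothesis on edges always holds after a barycentric subdivision.

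\emph{Oxtoby and Ulam} \cite{OU}. Take two finite Borel measures of equal mass on a closed disk, both without atoms, positive on nonempty open sets and zero on the boundary. Then one is carried to the other by a homeomorphism that fixes the boundary pointwise.

\subsection{Construction}

The main step is the following statement. It is related to the problem of drawing a planar graph with prescribed face areas and few bends; see \cite{Kle}. Its bounds depend neither on $\#S$ nor on $\mu$.

\begin{prop}\label{p:straight}
Let $S$ be a triangulation of $\Sigma$ in which $L$ and $Z$ are subcomplexes, and let $\mu$ be a simplicial measure on $S$. There are a polyhedron $P$ with $\#P=O(1)$, a simplicial measure $\nu$ on $P$ and a homeomorphism $\Phi:S\to P$ such that $c(\Phi)=O(1)$, $\Phi_*\mu=\nu$, and $\Phi(L)$, $\Phi(Z)$ are subcomplexes.
\end{prop}

\begin{proof}
We run a strip through all the triangles and put almost all of the measure on it. The masses of the triangles can then be adjusted inside the strip.

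\emph{Step 1: strips.} Let $Y$ be a component of $S\setminus L$. Draw a spanning tree of its dual graph in the barycentric subdivision. The boundary of a thin regular neighborhood of this tree is a polygonal circle that visits every triangle of $Y$ and has $O(1)$ segments in each. Remove a short piece of it and thicken the remaining arc. The result is a closed disk $B_Y\subset Y$, disjoint from $\partial S$ and from the vertices of $S$, which is a chain of convex quadrilaterals $B_1,\dots,B_q$, consecutive ones sharing a side. Each $B_j$ lies in one triangle, and each triangle of $Y$ contains at least one and at most $O(1)$ of them.

We map $B_Y$ onto the rectangle $[0,1]\times[0,3]$, using parameters $0=x_0<x_1<\dots<x_q=1$ to be chosen in Step 4. Let $\lambda_j$ be the broken line with vertices
\[
 (j/q,0),\quad(x_j,1),\quad(x_j,2),\quad(j/q,3).
\]
The region between $\lambda_{j-1}$ and $\lambda_j$ consists of three trapezoids. Cut $B_j$ into three quadrilaterals by trisecting its two sides that run across the strip. Map each of them onto the corresponding trapezoid, affinely on the two halves cut off by a diagonal. These maps fit together into a homeomorphism. Its restriction to $\partial B_Y$ does not depend on the $x_j$, and is affine on each side of $B_j$ that lies in $\partial B_Y$.

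\emph{Step 2: cutting the rest into disks.} Subdivide $S$, with $O(1)$ new triangles in each old one, so that all the $B_j$ become subcomplexes. Let $S^-$ be the subdivided surface with the interiors of the strips removed, and let $\Gamma_0=L\cup Z\cup\partial S^-$. For each of the $O(1)$ components of $S^-\setminus\Gamma_0$, choose a spanning tree of its dual graph, and delete from the $1$-skeleton of $S^-$ the open edges crossed by that tree. Then repeatedly delete any vertex of degree one not in $\Gamma_0$, together with its edge.

We are left with a graph $\Gamma\supset\Gamma_0$ whose complement in $S^-$ consists of $O(1)$ open disks, which we call \emph{faces}. Only points of $Z$ can have degree less than two in $\Gamma$. By Euler's formula, $\Gamma$ has $O(1)$ vertices of degree at least three, and their degrees are $O(1)$. Mark these vertices, the points of $Z$ and the four corners of each strip. The marked vertices divide $\Gamma$ into $O(1)$ \emph{branches}. After marking $O(1)$ more vertices, we may assume that the boundary of each face runs through at least three branches, counted with multiplicity.

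\emph{Step 3: the polyhedron $P$.} Parametrize each branch by a segment, affinely on every edge. For a branch on $\partial B_Y$ use the map of Step 1, which sends it to a segment of the boundary of the rectangle. For each face take a regular polygon, with one side for each branch in the boundary of the face. Glue these polygons and the rectangles by affine maps along the segments that correspond to the same branch. The resulting surface $P$ is made of $O(1)$ convex polygons. Triangulate it by $O(1)$ linear triangles so that the images of the branches and the \emph{middle layers} $[0,1]\times[1,2]$ of the rectangles are subcomplexes.

Cutting $S^-$ along $\Gamma$ turns each face into a triangulated closed disk. The chosen parametrizations map the boundary of this disk homeomorphically onto the boundary of its polygon. Subdivide the disk barycentrically and extend the map by the theorem of Tutte and Floater. Together with Step 1 this gives a homeomorphism $\Phi_0:S\to P$. Every triangle of $S$ has been cut into $O(1)$ triangles, each mapped affinely into one of the polygons. Since $\#P=O(1)$, it follows that $c(\Phi_0)=O(1)$. The sets $\Phi_0(L)$ and $\Phi_0(Z)$ are subcomplexes.

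\emph{Step 4: the measure.} Let $\nu$ be $M_Y$ times the Euclidean area on the middle layer of the rectangle of $Y$, and $\tau$ times the Euclidean area on the rest of $P$. The positive numbers $M_Y$ and $\tau$ are chosen below. Put $d_j=x_j-x_{j-1}$. Then $\nu(\Phi_0(B_j))=M_Yd_j+\tau(d_j+1/q)$. Hence every triangle $\sigma$ of $S$ in the closure of $Y$ satisfies
\[
 \nu(\Phi_0(\sigma))=\tau\kappa_\sigma+(M_Y+\tau)\sum_{B_j\subset\sigma}d_j ,
\]
where $\kappa_\sigma$ does not depend on $\tau$, $M_Y$ or the $x_j$. Take $\tau$ so small that $m_\sigma=\mu(\sigma)-\tau\kappa_\sigma>\tau$ for all $\sigma$. Define $M_Y>0$ by $M_Y+\tau=\sum m_\sigma$, the sum being over the triangles of $Y$. Divide $m_\sigma/(M_Y+\tau)$ equally among the $d_j$ with $B_j\subset\sigma$. The $d_j$ are then positive and add up to $1$, and
\[
 \nu(\Phi_0(\sigma))=\mu(\sigma)\quad\text{for every triangle }\sigma\text{ of }S .
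\]

The measures $\mu$ and $\Phi_0^*\nu$ are both simplicial on a subdivision of $S$ with $O(1)$ triangles in each $\sigma$. Apply Lemma~\ref{l:moser} to this subdivision, keeping the $1$-skeleton of $S$ fixed. It gives $\Theta:S\to S$ with $c(\Theta)=O(1)$ and $\Theta_*\mu=\Phi_0^*\nu$. The map $\Phi=\Phi_0\Theta$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Each component of $L\cap L'$ is a point, an arc or a circle. So $L\cup L'\cup\partial\Sigma\cup Z$ is an embedded finite graph with $O(n+1)$ vertices and edges. Add arcs to make all its faces disks and subdivide twice barycentrically, taking all new edges to have zero area. This gives a triangulation $S$ of $\Sigma$ with $\#S=O(n+1)$, in which $L$, $L'$ and $Z$ are subcomplexes. Let $\mu$ be the simplicial measure with $\mu(\sigma)=|\sigma|$ for each triangle. Applying the theorem of Oxtoby and Ulam to every triangle, we identify $(\Sigma,\omega)$ with $(S,\mu)$.

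Proposition~\ref{p:straight}, applied to $L$ and to $L'$, gives measure-preserving homeomorphisms
\[
 \Phi:(S,\mu)\to(P,\nu),\qquad\Phi':(S,\mu)\to(P',\nu').
\]
Orient $P$ and $P'$ by these maps. A Hamiltonian diffeomorphism taking $L$ to $L'$ induces an orientation-preserving homeomorphism
\[
 (P,\Phi(L),\Phi(Z))\to(P',\Phi'(L'),\Phi'(Z)).
\]
It matches each component of $P\setminus\Phi(L)$ with a component of $P'\setminus\Phi'(L')$ of the same mass. In dimension two it can be replaced by a piecewise linear homeomorphism of triples $\Psi_0$, which also preserves orientation and induces the same matching. The two oriented triangulations, their subcomplexes and the matching range over $O(1)$ combinatorial types. Fixing one $\Psi_0$ for each type that occurs, we get $c(\Psi_0)=O(1)$.

The measures $\nu$ and $\Psi_0^*\nu'$ are simplicial on a subdivision of $P$ with $O(1)$ triangles, and they give equal masses to the components of $P\setminus\Phi(L)$. By Lemma~\ref{l:moser} we can correct $\Psi_0$ to an orientation-preserving homeomorphism of triples $\Psi$ with $\Psi_*\nu=\nu'$ and $c(\Psi)=O(1)$. Put
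\[
 g=(\Phi')^{-1}\Psi\Phi .
\]
This map preserves area, orientation and $Z$, and $g(L)=L'$. It is conjugate to the homeomorphism $G=(\Psi\Phi)(\Phi')^{-1}$ of $P'$.

Both $\Psi\Phi$ and $\Phi'$ have complexity $O(1)$. So $S$ can be cut into $O(\#S)=O(n+1)$ convex polygons, each of which is mapped affinely into a triangle of $P'$ by both maps. The images of these polygons under $\Phi'$ cut $P'$ into $O(n+1)$ convex pieces, and $G$ maps each piece affinely into a triangle. Thus $c(G)=O(n+1)$, and Lemma~\ref{l:entropy} gives $h(g)=h(G)\le\log(n+1)+O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sharp}]
The upper bound is Theorem~\ref{t:upper}. For the lower bound, apply Theorem~\ref{t:lower} to the curve $K$ of \eqref{e:K}, and let $C$ be the resulting constant. For $n\ge C$ put $N=\lfloor n/C\rfloor$. Then $n(L_N,L)\le n$ and $h_{C^0}(L_N,L)\ge\log N\ge\log n-\log(2C)$.
\end{proof}

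\end{document}
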